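\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\renewcommand{\d}{{\mathrm d}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title{An integrality phenomenon via factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
F\"urnsinn, Radchenko and Zudilin showed that a recursion $nu_n=\sum_ip_i(n-i/2)\,u_{n-i}$ with odd polynomials $p_i$ creates no denominators other than powers of~$2$.
We give a short proof: the matrix of the recursion factors as $ADA$ with $A$ unitriangular and $D=\diag(0,1,2,\dots)$, so that the division by $n$ cancels.
The same factorisation yields the full integrality of the sequence attached to the H\"ormander--Bernhardsson extremal function.
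\end{abstract}

\maketitle

The central binomial coefficients $u_n=\binom{2n}n$ satisfy the two recursions
\[
nu_n=2(2n-1)u_{n-1}
\quad\text{and}\quad
u_n=2\sum_{i=1}^nC_{i-1}u_{n-i}
\quad\text{for}\; n\ge1,
\]
where $C_0,C_1,C_2,\dots$ are the Catalan numbers.
The first one is shorter but conceals the integrality of $u_n$; the second one involves no division.
F\"urnsinn, Radchenko and Zudilin \cite{FRZ26} discovered a large family of recursions of the first kind whose solutions are integral away from the prime~$2$.
Their proof, the only one we know of, lifts the problem to rational functions in several variables, integrates a differential equation for the generating series to a nonlinear one, argues by induction on the coefficients of the latter, and specialises back.
The purpose of this note is to replace these steps with a single observation: every recursion in the family is a recursion of the second kind in disguise.
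It takes only a product of triangular matrices and the fact that an odd polynomial is divisible by its variable.

\section{An example with two parameters}
\label{s1}
In their study of the H\"ormander--Bernhardsson extremal function, Bondarenko, Ortega-Cerd\`a, Radchenko and Seip \cite{BORS25} met a sequence which, in the notation of \cite{FRZ26}, is given by
\begin{equation}
\begin{gathered}
nu_n=2(2n-1)\big(n(n-1)-b\big)u_{n-1}-4c(n-1)u_{n-2}
\quad\text{for}\; n\ge1,
\\ u_0=1, \;\; u_{-1}=0.
\end{gathered}
\label{HB}
\end{equation}
They conjectured that $u_n\in\Z[b,c]$.
This was confirmed in \cite[Theorem~1]{FRZ26} through an explicit binomial formula, and independently by Nguyen-Dang \cite{ND26} through determinants in the Legendre basis.
The general theorem of \cite{FRZ26} also applies to \eqref{HB}, but gives only $u_n\in\Z[\frac12][b,c]$.

With the abbreviation $g(x)=x(x-1)-b$, the division-free form of \eqref{HB} begins as follows:
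\begin{align*}
u_n&=2g(n)\,u_{n-1}+2\big(g(n)g(n-1)-c\big)u_{n-2}
\\ &\qquad
+4\big(g(n)g(n-1)g(n-2)-cg(n-1)-2c\big)u_{n-3}+\dotsb.
\end{align*}

\begin{theorem}
\label{th-HB}
There are polynomials $y_1,y_2,\ldots\in\Z[b,c][x]$ such that the solution of \eqref{HB} satisfies $u_n=2\sum_{i=1}^ny_i(n)u_{n-i}$ for $n\ge1$.
In particular, $u_n\in\Z[b,c]$ for all~$n$.
\end{theorem}

We obtain this in the next section, by keeping track of the prime $2$ in the general argument.

\section{A general factorisation statement}
\label{s2}
Our main goal is the following result, which is \cite[Theorem~2]{FRZ26}.

\begin{theorem}
\label{th-main}
Suppose that $R$ is an integral domain of characteristic zero, that $p_1,p_2,\ldots\in tR[t^2]$, and that elements $u_0=1,u_1,u_2,\dots$ of the fraction field of $R$ satisfy
\begin{equation}
nu_n=\sum_{i=1}^np_i(n-i/2)\,u_{n-i}
\quad\text{for}\; n\ge1.
\label{rec}
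\end{equation}
Then every $u_n$ belongs to $S=R[\frac12]$.
\end{theorem}

For polynomials $f_0,f_1,\ldots\in S[t]$, let $M(f_0,f_1,\dots)$ be the lower triangular matrix, with rows and columns indexed by $0,1,2,\dots$, whose entry in position $(n,n-i)$ is $f_i(n-i/2)$.
Put
\[
L=M(t,-p_1,-p_2,\dots)
\quad\text{and}\quad
D=\diag(0,1,2,\dots).
\]
Then \eqref{rec} says that $Lu=0$ for the column $u=(u_n)_{n\ge0}$, and the integrality is a consequence of the next statement.

\begin{theorem}
\label{th-fact}
There are even polynomials $q_1,q_2,\ldots\in S[t^2]$ such that
\[
L=ADA, \quad\text{where}\; A=M(1,q_1,q_2,\dots).
\]
\end{theorem}

\begin{proof}[Proof of \autoref{th-main}]
The matrix $A$ is unitriangular, hence invertible, so $ADAu=0$ gives $DAu=0$.
Thus $n\,(Au)_n=0$, and for $n\ge1$ we get $(Au)_n=0$, that is,
\begin{equation}
u_n=-\sum_{i=1}^nq_i(n-i/2)\,u_{n-i}.
\label{monic}
\end{equation}
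The coefficients here lie in $S$, and so does $u_0$; therefore all $u_n$ do.
\end{proof}

\begin{proof}[Proof of \autoref{th-fact}]
Set $q_0=1$. The entry of $ADA$ in position $(n,n-m)$ is $\sum_{i=0}^mA_{n,n-i}\,(n-i)\,A_{n-i,n-m}$, which is the value at $t=n-m/2$ of
\[
\sum_{i+j=m}T_{ij}(t),
\quad\text{where}\;
T_{ij}(t)=q_i\big(t+\tfrac j2\big)\,\big(t+\tfrac{j-i}2\big)\,q_j\big(t-\tfrac i2\big).
\]
For $m=0$ this sum is $t$, as it should be; for $m\ge1$ we want it to be $-p_m(t)$.
Its two outer terms add up to $T_{0m}+T_{m0}=2tq_m(t)$, while the sum $r_m$ of the other terms involves only $q_1,\dots,q_{m-1}$.
If these are even polynomials over $S$, then $T_{ij}(-t)=-T_{ji}(t)$ for the terms of $r_m$, so that $r_m$ is odd. Hence
\begin{equation}
q_m(t)=-\frac{p_m(t)+r_m(t)}{2t}
\label{qm}
\end{equation}
is again an even polynomial over $S$, and this defines the required $q_m$ one after another.
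\end{proof}

This completes the proof of the main theorem, and we return to the example.

\begin{proof}[Proof of \autoref{th-HB}]
Let $g_1=g$, $g_2=-c$ and $g_i=0$ for $i>2$.
Then \eqref{HB} is the recursion \eqref{rec} for the odd polynomials $p_i(t)=4t\,g_i(t+i/2)$ over $\Z[\frac12][b,c]$.
By \eqref{monic}, it is enough to show that $y_i(x)=-\frac12q_i(x-i/2)$ lies in $\Z[b,c][x]$ for $i\ge1$.
The substitution $t=x-m/2$ turns $r_m(t)$ into $4h_m(x)$, where
\[
h_m(x)=\sum_{i=1}^{m-1}y_i(x)\,(x-i)\,y_{m-i}(x-i),
\]
and the oddness of $r_m$ into $h_m(m-x)=-h_m(x)$. Therefore \eqref{qm} becomes
\[
y_m(x)=g_m(x)+\frac{2h_m(x)}{2x-m}
=g_m(x)+\frac{h_m(x)-h_m(m-x)}{x-(m-x)}.
\]
If $y_1,\dots,y_{m-1}$ lie in $\Z[b,c][x]$, then so do $h_m$ and its divided difference on the right, hence also~$y_m$.
\end{proof}

\begin{remark}
\label{R1}
The last proof works for any $R$ and any $g_i\in R[x]$ with $g_i(i-x)=g_i(x)$: the recursion
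\[
nu_n=2\sum_{i=1}^n(2n-i)\,g_i(n)\,u_{n-i}, \quad u_0=1,
\]
has $u_n\in2R$ for all $n\ge1$.
For $g_1=1$ and $g_2=g_3=\dots=0$ it produces $y_m=C_{m-1}$ and the pair of recursions we started with.
\end{remark}

\begin{remark}
\label{R2}
The statement in several variables \cite[Theorem~3]{FRZ26} is no longer needed for \autoref{th-main}, but it has the same proof.
Take $S=\Z[\frac12][x_1,\dots,x_d]$, let the indices run over $\Z_{\ge0}^d$ with the componentwise order, and write $|n|=n_1x_1+\dots+n_dx_d$.
Given $p_i\in tS[t^2]$ for $i\ne0$, the claim is that the rational functions defined by $u_0=1$ and
\[
|n|\,u_n=\sum_{0\ne i\le n}p_i\big(|n|-|i|/2\big)\,u_{n-i}
\quad\text{for}\; n\ne0
\]
lie in $S$; in \cite{FRZ26} the $p_i$ are nonzero only for the standard basis vectors~$i$.
In the proofs of Theorems~\ref{th-main} and~\ref{th-fact}, replace each index by its weight $|\cdot|$ wherever it is used as a number, and induct on the sum of the components.
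All that is required of the weight is its additivity and $|n|\ne0$ for $n\ne0$.
\end{remark}

\begin{remark}
\label{R3}
The factorisation also controls other initial data.
Suppose that $v_0,\dots,v_N\in S$ are arbitrary and that $v_n$ is generated by \eqref{rec} for $n>N$.
Then $Lv$ has entries in $S$, and so has $DAv=A^{-1}Lv$.
Thus $k\,(Av)_k\in S$ for $k\ge1$, while $(Av)_0=v_0$. Applying $A^{-1}$ to $Av$ we find that $\lcm(1,\dots,n)\,v_n\in S$ for all $n\ge1$.
\end{remark}

\begin{remark}
\label{R4}
The argument of \cite{FRZ26} rests on a different idea, that of multiplying the equation by its own solution.
It too can be made very short, by working directly with the sequence.
Multiply the $k$th equation in \eqref{rec} by $2u_{n-k}$, sum over $1\le k\le n$ and symmetrise both sides:
\[
n\sum_{k+l=n}u_ku_l
=\sum_{i=1}^n\;\sum_{k+l=n-i}\big(p_i(k+i/2)+p_i(l+i/2)\big)u_ku_l.
\]
The two arguments of $p_i$ add up to $n$, and $X+Y$ divides $p_i(X)+p_i(Y)$ in $R[X,Y]$, so every coefficient on the right lies in $nS$.
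Division by $n$ expresses $2u_n$ as a polynomial over $S$ in $u_0,\dots,u_{n-1}$, which proves \autoref{th-main} once more.
This relation is quadratic and concerns one solution, whereas \autoref{th-fact} is a statement about the linear recursion itself.
\end{remark}

\begin{remark}
\label{R5}
On generating series, $L$ acts as $\theta-\sum_iz^{i/2}p_i(\theta)z^{i/2}$ with $\theta=z\,\d/\d z$; this way of writing the recursion comes from \cite{FRZ26}.
With respect to $\d z/z$, this operator is formally skew-adjoint and $A$ is self-adjoint.
\autoref{th-fact} is thus a formal and arithmetic relative of the classical factorisation of skew-adjoint differential operators, which goes back to Darboux (see \cite[Section~2.4]{ADH23}), and of the Darboux theorem for formal deformations of Hamiltonian operators \cite{Ge02}.
The construction \eqref{qm} imitates the usual extraction of the square root of a power series, and reduces to it when all $p_i$ are linear.
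None of these results is used in our proofs.
\end{remark}

\end{document}
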